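\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of propagation of chaos for multi-species moderately
interacting particles with Riesz and Coulomb forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

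\begin{abstract}
We give a short proof of the theorem of Carrillo, Guo and Holzinger on algebraic
$L^1$-propagation of chaos for multi-species particle systems with mollified
attractive or repulsive potentials, up to the Coulomb singularity. First, a
one-particle Hamilton--Jacobi equation shows that diffusions whose drifts stay
close to the mean field concentrate like independent ones, however they are
coupled. Second, we apply this to a system in which such closeness is enforced,
and return to the original system by Girsanov's theorem. No intermediate PDE,
coupling of trajectories or stopping time is used. For $N$ particles per species
and the potential $|x|^{-s}$ mollified at scale $\eps$, the argument gives the
error $\eps+\log N/(N\eps^{s+1})$. This improves both the rate and the range of
scalings in the original theorem.
\end{abstract}

\noindent Aggregation-Diffusion Systems, Propagation of Chaos, Girsanov's Theorem

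\section{Introduction}

Populations of cells or charges which diffuse and exert long-range forces on each
other are commonly described by aggregation-diffusion systems. For $n$ species on
$\R^d$, $d\geq3$, these take the form
\begin{equation}\label{pde}
\partial_t\bar f_\alpha=\sum_{\beta=1}^n a_{\alpha\beta}
\operatorname{div}\big(\bar f_\alpha\nabla V*\bar f_\beta\big)
+\sigma_\alpha\Delta\bar f_\alpha,\qquad \bar f_\alpha(0)=\bar f^0_\alpha,
\qquad\alpha=1,\dots,n.
\end{equation}
The parabolic-elliptic Keller--Segel equation is the case of one species with
Coulomb attraction. In the moderate regime, which originates with Oelschl\"ager
\cite{O85}, one approximates \eqref{pde} by $N$ particles of each species, whose
interaction is smoothed at a small scale $\eps$:
\begin{equation}\label{particles}
\mathrm{d}X_{\alpha,i}=-\frac1N\sum_{\beta=1}^n\sum_{j=1}^N a_{\alpha\beta}
\nabla V^\eps(X_{\alpha,i}-X_{\beta,j})\dd t+\sqrt{2\sigma_\alpha}\dd B_{\alpha,i},
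\qquad X_{\alpha,i}(0)=Z_{\alpha,i}.
\end{equation}
Carrillo, Guo and Holzinger \cite[Theorem 1.2]{CGH} proved that, for
$\eps=N^{-\ell}$ with $\ell$ small enough, the marginals of \eqref{particles}
converge in $L^1$ at an algebraic rate. The purpose of this article is to give a
simpler proof of their theorem. We work in their setting:
\begin{itemize}
\item[(H1)] the coefficients $a_{\alpha\beta}$ are real numbers of either sign;
\item[(H2)] $V(x)=|x|^{-s}$ with $0<s\leq d-2$;
\item[(H3)] $\sigma_\alpha>0$ for every $\alpha$;
\item[(H4)] each $\bar f_\alpha^0$ is a bounded probability density;
\item[(H5)] $V^\eps=V*\chi^\eps$, where $\chi^\eps=\eps^{-d}\chi(\cdot/\eps)$ and
$\chi$ is a smooth radial probability density supported in the unit ball;
\item[(H6)] the $Z_{\alpha,i}$ are independent, and $Z_{\alpha,i}$ has density
$\bar f_\alpha^0$;
\item[(H7)] the $B_{\alpha,i}$ are independent Brownian motions in $\R^d$,
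independent of the initial data.
\end{itemize}
We write $\la f,\vphi\ra=\int f\vphi$, and denote the limiting drift by
$b_\alpha=-\sum_\beta a_{\alpha\beta}\nabla V*\bar f_\beta$. A \emph{bounded weak
solution} of \eqref{pde} on $[0,T]$ is a family of probability densities
$\bar f_\alpha(t)$, all bounded by some $\Lambda\geq1$, such that
\begin{equation}\label{weak}
\la\bar f_\alpha(t),\vphi\ra=\la\bar f^0_\alpha,\vphi\ra+\int_0^t
\la\bar f_\alpha(u),\sigma_\alpha\Delta\vphi+b_\alpha(u)\cdot\nabla\vphi\ra\dd u,
\qquad \vphi\in C_b^2(\R^d),\ t\in[0,T].
\end{equation}
The solutions considered in \cite{CGH} are of this kind.

\begin{definition}
Let $\K=(K_1,\dots,K_n)$ with $0\leq K_\alpha\leq N$ and
$|\K|=\sum_\alpha K_\alpha\geq1$. We call the particles $X_{\alpha,i}$ with
$i\leq K_\alpha$ \emph{tagged}, and write $f^{(\K)}_{N,\eps}(t)$ for their joint
density at time $t$. We also set
$\bar f^{\otimes\K}=\bigotimes_{\alpha}\bar f_\alpha^{\otimes K_\alpha}$.
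\end{definition}

Throughout, constants depend only on $d,n,s,T,\chi,\Lambda$, $(a_{\alpha\beta})$
and $(\sigma_\alpha)$. The value of $C$ may change from line to line.

\begin{theorem}\label{main}
Assume (H1)--(H7), and let $\bar f$ be a bounded weak solution of \eqref{pde} on
$[0,T]$. For $N\geq2$ and $0<\eps\leq1$ put
\begin{equation}\label{rate}
r=\eps+\frac{\log N}{N\eps^{s+1}}.
\end{equation}
There are constants $C,r_0>0$ such that, for all $N$, $\eps$ and $\K$,
\begin{equation}\label{L1}
\sup_{t\in[0,T]}\big\|f^{(\K)}_{N,\eps}(t)-\bar f^{\otimes\K}(t)\big\|_{L^1}
\leq C\sqrt{|\K|}\;r .
\end{equation}
Whenever $r\leq r_0$, the relative entropy satisfies
\begin{equation}\label{entropy}
\sup_{t\in[0,T]}H\big(f^{(\K)}_{N,\eps}(t)\,\big|\,\bar f^{\otimes\K}(t)\big)
\leq C|\K|\,r^2 .
\end{equation}
In particular, if $\eps=N^{-\ell}$, then for every $\ell>0$ and $\varrho>0$
\begin{equation}\label{original}
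\sup_{t\in[0,T]}\big\|f^{(\K)}_{N,\eps}(t)-\bar f^{\otimes\K}(t)\big\|_{L^1}
\leq\frac{C\sqrt{\max_\alpha K_\alpha}}{N^{\zeta}},\qquad
\zeta=\min\Big\{\ell,\ \frac12-\ell(s+2)-\varrho\Big\}.
\end{equation}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[i)] Estimate \eqref{original} is the conclusion of
\cite[Theorem 1.2]{CGH}. It is obtained there for $\ell<1/(2s+4)$ if $s<d-2$, and
for $\ell<1/C_0$ if $s=d-2$, where $C_0\geq2d$ depends on $T$ and the data. That
theorem also assumes $\bar f_\alpha\in L^2(0,T;H^1)$, and bounds uniform in $\eps$
for the PDE with potential $V^\eps$. We need neither assumption.
\item[ii)] By \eqref{L1}, convergence holds for all $0<\ell<1/(s+1)$, with rate
$N^{-\ell}$ if $\ell<1/(s+2)$. In the Coulomb case $\eps$ may thus be smaller
than the interparticle distance $N^{-1/d}$, and $\eps=(\log N/N)^{1/d}$ gives the
rate $(\log N/N)^{1/d}$.
\item[iii)] As in \cite[Theorem 1.2]{CGH}, the solution $\bar f$ is part of the
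hypotheses. Its existence for small data is a separate result of \cite{CGH},
which we do not use.
\end{itemize}
\end{remark}

The proof in \cite{CGH} passes through the PDE with potential $V^\eps$ and couples
the particles to independent copies of the associated diffusion. The distance
between trajectories is controlled by a law of large numbers with high moments,
the stopping-time argument of \cite{CHJ}, and a local Lipschitz bound for the
force as in \cite{HLP}. The result is inserted into a relative entropy inequality,
in the spirit of \cite{CHH}; see also \cite{NP}. A separate stability estimate
then compares the two PDEs. For the Coulomb potential the averaged Lipschitz bound
diverges like $\log(1/\eps)$, which causes the restriction $\ell<1/C_0$. Our proof
replaces these steps by one supermartingale inequality
(Proposition~\ref{product}), Markov's inequality and Girsanov's theorem. No
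Lipschitz constant of the force enters the estimates, and the Coulomb case needs
no separate treatment.

The closest alternative is the semigroup method. Olivera, Richard and
Toma\v{s}evi\'c \cite{ORT} estimate the mollified empirical measure by stochastic
convolution bounds in function spaces, for $\ell<1/(2d-2)$ in the Coulomb case.
Hao, Jabir, Menozzi, R\"ockner and Zhang \cite{HJMRZ} obtain one-particle total
variation rates for kinetic systems by working in Besov spaces. Both papers assume
moments of the initial law. Cazacu, Richard and Toma\v{s}evi\'c \cite{CRT} reach
uniform-in-time estimates under confinement, for small kernels in $L^p$ with
$p>d$, a class which excludes the Coulomb force.

Several of our devices are borrowed. Exploiting the smoothing of the heat kernel,
and truncating the drift only to remove the truncation later, both appear in
\cite{ORT}. There the whole drift is cut at a level of order one, whereas we cut
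its deviation from the mean field at a level of order $r$. The use of Girsanov's
theorem for propagation of chaos in entropy and total variation follows
\cite{L18,J19}. Deleting the drift of a single particle is a version of the
partial Girsanov transform of Jabir, Talay and Toma\v{s}evi\'c \cite{JTT}.
Bounding the law of an It\^o process by means of the worst admissible drift is
the idea behind the density estimates of \cite{QZ,BK}, and we implement it by the
usual verification argument of stochastic control \cite{FS}. What we have not
found elsewhere is the use of this worst-case bound, in product form, to show
that a truncation at the scale of the final error is almost never active.

Section~\ref{strategy} introduces the truncated system and states two
propositions, which are proved in Sections~\ref{sec:product} and~\ref{sec:force}.
Theorem~\ref{main} is deduced in Section~\ref{sec:distance}. The appendix verifies
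two elementary lemmas.

\section{Strategy of the proof}\label{strategy}

Suppose that every drift stays within $\delta(t)$ of the mean field. We shall see
that the empirical force then deviates from the mean field by at most a multiple
of $r+\int_0^t\delta(u)(t-u)^{-1/2}\dd u$, with high probability. If $\delta$ is a
large multiple of $r$ and grows at a large exponential rate, this is smaller than
$\delta(t)$. Imposing the bound $\delta(t)$ on the dynamics therefore changes
almost nothing.

We first recall how a change of drift affects the law. For probability measures
$\mu\ll\nu$, the relative entropy is
$H(\mu|\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$. It does not increase
when one passes to marginals. It also satisfies the
Csisz\'ar--Kullback--Pinsker inequality
\begin{equation}\label{CKP}
\|\mu-\nu\|_{TV}^2\leq2H(\mu|\nu),
\end{equation}
where $\|\mu-\nu\|_{TV}$ is the $L^1$-distance between the densities. Given a
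bounded Borel drift $A=(A_{\alpha,i})$ on $[0,T]\times\R^{dnN}$, let $\PP^A$ be
the law on $C([0,T];\R^{dnN})$ of the weak solution of
\[
\mathrm dX_{\alpha,i}=A_{\alpha,i}(t,\X)\dd t+\sqrt{2\sigma_\alpha}\dd B_{\alpha,i},
\qquad\X=(X_{\alpha,i}),
\]
with initial data as in (H6). This solution exists and is unique in law
\cite[Propositions 5.3.6 and 5.3.10]{KS}.

\begin{lemma}[Change of drift]\label{girsanov}
For bounded Borel drifts $A,A'$, put
$q=\sum_{\alpha,i}|A_{\alpha,i}-A'_{\alpha,i}|^2/(2\sigma_\alpha)$. Then, for
every event $\mathcal E$,
\[
H(\PP^A|\PP^{A'})=\frac12\,\E^A\!\int_0^Tq(t,\X(t))\dd t,
\qquad
\PP^A(\mathcal E)^2\leq e^{T\sup q}\;\PP^{A'}(\mathcal E).
\]
\end{lemma}

The singularity of the force is measured in the norm of $L^1+L^\infty$, which we
write as
\[
\|\vphi\|_*=\sup\Big\{\int_{\R^d}|\vphi|\,g\ :\ 0\leq g\leq1,\
\int_{\R^d}g\leq1\Big\}.
\]
This norm is monotone in $|\vphi|$ and invariant under translations and
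reflections. H\"older's inequality, Fubini's theorem and the choice
$g=\bar f_\alpha(t)/\Lambda$ give, respectively,
\begin{equation}\label{norm}
\|\vphi\|_*\leq\|\vphi\|_{L^p}\ \ (1\leq p\leq\infty),\qquad
\|\psi*\vphi\|_*\leq\|\psi\|_{L^1}\|\vphi\|_*,\qquad
\la\bar f_\alpha(t),|\vphi|\ra\leq\Lambda\|\vphi\|_* .
\end{equation}
From now on we abbreviate
\[
k=\nabla V,\qquad k^\eps=\nabla V^\eps=k*\chi^\eps,\qquad\theta=\eps^{s+1},
\qquad b^\eps_\alpha=-\sum_{\beta}a_{\alpha\beta}\,k^\eps*\bar f_\beta .
\]

\begin{lemma}[Kernel bounds]\label{kernel}
The function $k^\eps$ is smooth with bounded derivatives, and
\[
\|k^\eps\|_*\leq\|k\|_*<\infty,\qquad\theta\|k^\eps\|_{L^\infty}\leq C,\qquad
\|k^\eps-k\|_*+\theta\,\big\||k^\eps|^2\big\|_*\leq C\eps .
\]
\end{lemma}

Together with \eqref{norm}, this yields
\begin{equation}\label{drift}
|b_\alpha|\leq C,\qquad|b^\eps_\alpha-b_\alpha|\leq C_1\eps .
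\end{equation}
The field $b_\alpha^\eps$ is Lipschitz in $x$ uniformly in $t$, and is continuous
in $t$ by \eqref{weak}. Hence $b_\alpha^\eps$ and its uniform limit $b_\alpha$ are
continuous on $[0,T]\times\R^d$.

The first proposition concerns arbitrary adapted perturbations of the limiting
diffusion. The perturbations may correlate the particles in any way.

\begin{proposition}[Product estimate]\label{product}
Fix a species $\alpha$ and a continuous function $\kappa:[0,T]\to[0,1]$. On a
filtered probability space carrying a Brownian motion $(W_1,\dots,W_m)$ in
$\R^{dm}$, let $Y_1,\dots,Y_m$ be adapted processes with
\[
\mathrm dY_j=\big(b_\alpha(u,Y_j)+U_j(u)\big)\dd u+\sqrt{2\sigma_\alpha}\dd W_j,
\qquad|U_j(u)|\leq\kappa(u).
\]
Assume that the $U_j$ are progressively measurable and that the $Y_j(0)$ are
independent with density $\bar f^0_\alpha$. Then, for $t\in[0,T]$ and
$0\leq h\in C_b^1(\R^d)$,
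\begin{equation}\label{productineq}
\E\prod_{j=1}^mh(Y_j(t))\leq\Big(\la\bar f_\alpha(t),h\ra
+C\|h-1\|_*\int_0^t\frac{\kappa(u)}{\sqrt{t-u}}\dd u\Big)^m,
\end{equation}
where $C$ does not depend on $m$, $t$, $h$, $\kappa$ or the $U_j$.
\end{proposition}

\begin{remark}\label{law}
For $m=1$ and $\kappa=0$, estimate \eqref{productineq} says that the law of
$Y_1(t)$ is dominated by $\bar f_\alpha(t)$. Both have mass one, so the
unperturbed diffusion has density $\bar f_\alpha(t)$ at time $t$.
\end{remark}

We now define the truncated system. Write the drift of \eqref{particles} as
$D_{\alpha,i}=b^\eps_\alpha(t,x_{\alpha,i})+R_{\alpha,i}(t,\x)$, where
\begin{equation}\label{R}
R_{\alpha,i}(t,\x)=-\sum_{\beta=1}^n\frac{a_{\alpha\beta}}N\sum_{j=1}^N
\Big(k^\eps(x_{\alpha,i}-x_{\beta,j})-(k^\eps*\bar f_\beta)(t,x_{\alpha,i})\Big).
\end{equation}
Let $\Pi_\delta$ be the nearest-point projection of $\R^d$ onto the ball
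$\{|z|\leq\delta\}$. For a constant $L$ to be chosen, set
\begin{equation}\label{truncated}
\widehat D_{\alpha,i}=b^\eps_\alpha(t,x_{\alpha,i})
+\Pi_{\delta(t)}R_{\alpha,i}(t,\x),\qquad\delta(t)=L\,r\,e^{L^2t}.
\end{equation}
We write $\PP=\PP^D$ for the law of the particle system and
$\widehat\PP=\PP^{\widehat D}$ for that of the truncated one. The truncation acts
on particle $(\alpha,i)$ at time $t$ exactly on the event
\[
\mathcal E_{\alpha,i}(t)=\big\{|R_{\alpha,i}(t,\X(t))|>\delta(t)\big\}.
\]
The second proposition says that this event is rare. We only need it at fixed
times.

\begin{proposition}[Force estimate]\label{force}
There is a constant $L\geq1$ such that, if $\delta(T)\leq\frac12$, then
\[
\widehat\PP\big(\mathcal E_{\alpha,i}(t)\big)\leq CN^{-11}
\qquad\text{for all $\alpha$, $i$ and $t\in[0,T]$.}
\]
\end{proposition}

\section{Proof of the product estimate}\label{sec:product}

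We drop the index $\alpha$ and fix $t$ and $h$. The perturbation which maximises
$\E\,h(Y_j(t))$ is described by the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\partial_uw+\sigma\Delta w+b\cdot\nabla w+\kappa(u)|\nabla w|=0
\quad\text{on }[0,t)\times\R^d,\qquad w_t=h.
\end{equation}
Here and below, $w_u$ stands for $w(u,\cdot)$.

\medskip\noindent\textbf{Step 1.- Solution and gradient bound.}
Let $\Gamma_u$ be the heat kernel of $\sigma\Delta$, so that
$\|\nabla\Gamma_u\|_{L^1}\leq Cu^{-1/2}$. For $v\in C_b([0,t]\times\R^d;\R^d)$ put
$F(v)=b\cdot v+\kappa|v|$, and consider the equation
\begin{equation}\label{fixedpoint}
v_u=\Gamma_{t-u}*\nabla h+\int_u^t\nabla\Gamma_{\tau-u}*F(v)_\tau\dd\tau .
\end{equation}
Since $\kappa\leq1$, we have $|F(v)-F(v')|\leq C|v-v'|$. In the norm
$\sup_ue^{-\gamma(t-u)}\|v_u\|_{L^\infty}$, the right-hand side of
\eqref{fixedpoint} is therefore Lipschitz in $v$ with constant $C\gamma^{-1/2}$.
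For large $\gamma$ it has a fixed point $v$. With $F=F(v)$, the function
\[
w_u=\Gamma_{t-u}*h+\int_u^t\Gamma_{\tau-u}*F_\tau\dd\tau
\]
is bounded and continuous, and $\nabla w=v$. Thus $w$ is a mild solution of
\eqref{HJ}.

As $\Gamma_{t-u}*\nabla h=\nabla\Gamma_{t-u}*(h-1)$, it follows from
\eqref{fixedpoint} and \eqref{norm} that the bounded function
$g(u)=\|v_{t-u}\|_*$ satisfies
\[
g(u)\leq\frac{C\|h-1\|_*}{\sqrt u}+C\int_0^u\frac{g(\tau)}{\sqrt{u-\tau}}\dd\tau .
\]
Substitute this inequality into itself once, using
$\int_0^u(u-\tau)^{-1/2}\tau^{-1/2}\dd\tau=\pi$. This gives
$g(u)\leq C\|h-1\|_*u^{-1/2}+C\int_0^ug$, and Gronwall's lemma yields
\begin{equation}\label{gradient}
\|\nabla w_u\|_*\leq\frac{C\|h-1\|_*}{\sqrt{t-u}},\qquad0\leq u<t.
\end{equation}

\medskip\noindent\textbf{Step 2.- A product of supermartingales.}
Put $S_j(u)=w_u(Y_j(u))$. In view of \eqref{HJ}, It\^o's formula and the weak
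formulation \eqref{weak} give
\begin{align}
\mathrm dS_j&=\big(U_j\cdot\nabla w_u(Y_j)-\kappa(u)|\nabla w_u(Y_j)|\big)\dd u
+\sqrt{2\sigma}\,\nabla w_u(Y_j)\cdot\mathrm dW_j,\label{ito}\\
\la\bar f^0,w_0\ra&=\la\bar f(t),h\ra
+\int_0^t\kappa(u)\,\la\bar f(u),|\nabla w_u|\ra\dd u.\label{duality}
\end{align}
To justify these identities, use $w^\eta=\Gamma_\eta*w$ in place of $w$. It solves
$\partial_uw^\eta+\sigma\Delta w^\eta=-\Gamma_\eta*F$ classically, and both
$w^\eta_u$ and $\partial_uw^\eta_u$ are bounded in $C_b^2$. So It\^o's formula
applies, and \eqref{weak} extends to this time-dependent test function by Fubini's
theorem. As $\eta\to0$, the functions $w^\eta$, $\nabla w^\eta$ and
$\Gamma_\eta*F$ converge boundedly and pointwise to $w$, $\nabla w$ and $F$. This
proves \eqref{ito} and \eqref{duality}.

The drift in \eqref{ito} is nonpositive. Hence $S_j$ is a bounded supermartingale,
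and it is nonnegative because $S_j(t)=h(Y_j(t))\geq0$. Distinct $S_j$ are driven
by independent Brownian motions, so their covariations vanish and
\[
\mathrm d\prod_jS_j=\sum_j\Big(\prod_{l\neq j}S_l\Big)\dd S_j .
\]
The product is therefore a supermartingale as well. By independence at time zero,
\[
\E\prod_jh(Y_j(t))\leq\E\prod_jw_0(Y_j(0))=\la\bar f^0,w_0\ra^m .
\]
Finally, \eqref{duality}, \eqref{norm} and \eqref{gradient} bound the nonnegative
number $\la\bar f^0,w_0\ra$ by the bracket in \eqref{productineq}. \qed

\section{Proof of the force estimate}\label{sec:force}

Let $L\geq\max\{1,C_1\}$ and suppose that $\delta(T)\leq\frac12$. No constant in
this section depends on $L$. By \eqref{drift} and \eqref{truncated},
\begin{equation}\label{close}
|\widehat D_{\beta,j}(u,\x)-b_\beta(u,x_{\beta,j})|\leq2\delta(u)\leq1
\qquad\text{for all }\beta,j,u,\x.
\end{equation}
Fix $\alpha,i,t$ and put $\lambda=\delta(t)/L\geq r$. The definitions of $r$ and
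$\delta$ give
\begin{equation}\label{lambda}
\eps\leq\lambda,\qquad\log N\leq N\theta\lambda,\qquad
\int_0^t\frac{\delta(u)}{\sqrt{t-u}}\dd u
\leq\delta(t)\int_0^\infty\frac{e^{-L^2u}}{\sqrt u}\dd u=\sqrt\pi\,\lambda .
\end{equation}

\medskip\noindent\textbf{Step 1.- Freezing one particle.}
Replace the component $\widehat D_{\alpha,i}$ of $\widehat D$ by zero, and leave
all other components unchanged. Let $(Y_{\beta,j})$ be the resulting system and
$\QQ$ its law. Only one component has changed, and it is bounded by $C$, so
Lemma~\ref{girsanov} gives
\begin{equation}\label{partial}
\widehat\PP\big(\mathcal E_{\alpha,i}(t)\big)^2
\leq C\,\QQ\big(\mathcal E_{\alpha,i}(t)\big).
\end{equation}
The path $Y_{\alpha,i}=Z_{\alpha,i}+\sqrt{2\sigma_\alpha}B_{\alpha,i}$ is
independent of the other initial data and Brownian motions. The drift is Lipschitz
in $\x$ and the noise is additive, so the system is solved path by path. By
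Fubini's theorem, we may therefore regard $Y_{\alpha,i}$ as a fixed continuous
path $y$ entering the equations of the other particles. We do so in Step 2, where
all bounds are uniform in $y$. For each $\beta$, let
$J_\beta=\{j:(\beta,j)\neq(\alpha,i)\}$. By \eqref{close},
Proposition~\ref{product} applies to $(Y_{\beta,j})_{j\in J_\beta}$ with
$\kappa=2\delta$.

\medskip\noindent\textbf{Step 2.- Exponential moment.}
Fix $\beta$ and one of the $2d$ signed coordinate vectors $\xi$ of $\R^d$. Set
\[
\vphi=\xi\cdot k^\eps(y(t)-\cdot),\qquad\bar\vphi=\la\bar f_\beta(t),\vphi\ra,
\qquad h=e^{\theta\vphi}.
\]
Since $|\theta\vphi|\leq C$, we have $|h-1|\leq C\theta|\vphi|$ and
$h\leq1+\theta\vphi+C\theta^2\vphi^2$. Lemma~\ref{kernel} and \eqref{norm} then
give
\[
\|h-1\|_*\leq C\theta,\qquad
\la\bar f_\beta(t),h\ra\leq1+\theta\bar\vphi+C\theta\eps .
\]
By \eqref{lambda}, the bracket in \eqref{productineq} is at most
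$1+\theta\bar\vphi+C_2\theta\lambda\leq\exp(\theta\bar\vphi+C_2\theta\lambda)$.
Hence the sum $\Sigma=\sum_{j\in J_\beta}\big(\vphi(Y_{\beta,j}(t))-\bar\vphi\big)$
satisfies
\[
\E\,e^{\theta\Sigma}\leq e^{C_2N\theta\lambda}.
\]
By Markov's inequality, the event $\{\Sigma>(C_2+22)N\lambda\}$ has probability at
most $e^{-22N\theta\lambda}\leq N^{-22}$.

Up to the term $(\beta,j)=(\alpha,i)$, the sum $\Sigma$ is the $\xi$-component of
the inner sum in \eqref{R}. That term is bounded by $C/\theta\leq CN\lambda$.
Taking the union over $\beta$ and $\xi$, we find that, outside an event of
probability at most $2dnN^{-22}$,
\[
|R_{\alpha,i}|\leq C_3\lambda=\frac{C_3}{L}\,\delta(t)\qquad\text{at time }t.
\]
We now choose $L=\max\{1,C_1,C_3\}$. Integrating over $y$ gives
$\QQ(\mathcal E_{\alpha,i}(t))\leq2dnN^{-22}$, and \eqref{partial} completes the
proof. \qed

\section{Distance between the particle system and the limiting system}
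\label{sec:distance}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $L$ from Proposition~\ref{force} and put $r_0=e^{-L^2T}/(2L)$. If $r>r_0$,
then \eqref{L1} holds with $C=2/r_0$. So assume $r\leq r_0$, that is,
$\delta(T)\leq\frac12$. By \eqref{rate}, we then have $1/\theta\leq CN$ and
$1/N\leq Cr$. In particular, $|R_{\alpha,i}|\leq CN$.

\medskip\noindent\textbf{Step 1.- Removing the truncation.}
The difference $|D_{\alpha,i}-\widehat D_{\alpha,i}|$ is at most $CN$, and it
vanishes outside $\mathcal E_{\alpha,i}(t)$. We apply Lemma~\ref{girsanov} in the
order that places the expectation under the truncated law:
\[
\|\widehat\PP-\PP\|_{TV}^2\leq2H(\widehat\PP|\PP)
\leq CN^2\sum_{\alpha,i}\int_0^T\widehat\PP\big(\mathcal E_{\alpha,i}(t)\big)\dd t
\leq CN^{-8}.
\]
Thus $\PP(\mathcal E_{\alpha,i}(t))\leq CN^{-4}$. For the original particle system
we obtain
\begin{equation}\label{meansquare}
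\E\,|R_{\alpha,i}(t,\X(t))|^2\leq\delta(T)^2+CN^2\cdot N^{-4}\leq Cr^2 .
\end{equation}

\medskip\noindent\textbf{Step 2.- Decoupling the tagged particles.}
Let $\overline D_{\alpha,i}=b_\alpha(t,x_{\alpha,i})$ for $i\leq K_\alpha$, and
$\overline D_{\alpha,i}=D_{\alpha,i}$ otherwise. Under $\PP^{\overline D}$ the
tagged particles solve decoupled equations, so they are independent by uniqueness
in law. By Remark~\ref{law}, their joint density at time $t$ is
$\bar f^{\otimes\K}(t)$. Passing to marginals and using Lemma~\ref{girsanov},
\eqref{drift} and \eqref{meansquare}, we get
\begin{align*}
H\big(f^{(\K)}_{N,\eps}(t)\,\big|\,\bar f^{\otimes\K}(t)\big)
\leq H\big(\PP\,\big|\,\PP^{\overline D}\big)
&\leq C\sum_{\alpha=1}^n\sum_{i=1}^{K_\alpha}\int_0^T
\Big(\E\,|R_{\alpha,i}(u,\X(u))|^2+\eps^2\Big)\dd u\\
&\leq C|\K|\,r^2 .
\end{align*}
This is \eqref{entropy}, and \eqref{L1} follows from \eqref{CKP}.

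Finally, let $\eps=N^{-\ell}$ with any $\ell>0$. Since $\log N\leq N^{1/2}$, we
have
\[
r\leq N^{-\ell}+N^{-1/2+\ell(s+1)}\leq2N^{-\zeta}.
\]
As $|\K|\leq n\max_\alpha K_\alpha$, estimate \eqref{L1} implies \eqref{original}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{girsanov}}
Let $B_{\alpha,i}$ be the driving Brownian motions under $\PP^{A'}$, and set
\[
M_t=\sum_{\alpha,i}\frac1{\sqrt{2\sigma_\alpha}}\int_0^t
(A_{\alpha,i}-A'_{\alpha,i})(u,\X(u))\cdot\mathrm dB_{\alpha,i}(u).
\]
Its quadratic variation $[M]_t=\int_0^tq(u,\X(u))\dd u$ is bounded. By Girsanov's
theorem \cite[Theorem 3.5.1]{KS} and uniqueness in law, the density of $\PP^A$
with respect to $\PP^{A'}$ is $G=\exp(M_T-\frac12[M]_T)$, and $M-[M]$ is a
$\PP^A$-martingale. Hence $\E^A\log G=\frac12\E^A[M]_T$, which is the first claim.
Moreover, $G^2=e^{2M_T-2[M]_T}\,e^{[M]_T}$, and the first factor has mean one
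under $\PP^{A'}$. So $\E^{A'}G^2\leq e^{T\sup q}$, and the second claim follows
from the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Lemma \ref{kernel}}
We have $|k(x)|=s|x|^{-s-1}$ with $s+1<d$, so $k\in L^1+L^\infty$. Consequently
$k^\eps$ and all its derivatives are bounded, and
$\|k^\eps\|_*\leq\|k\|_*<\infty$ by \eqref{norm}. Write $k^1=k*\chi$. By
homogeneity,
\begin{equation}\label{scaling}
\theta k^\eps=k^1(\cdot/\eps),\qquad\theta k=k(\cdot/\eps),
\end{equation}
which gives the $L^\infty$-bound.

Since $\int z\chi(z)\dd z=0$, Taylor's formula gives
$|k^1(x)-k(x)|\leq C|x|^{-s-3}$ for $|x|\geq2$. In the same region it follows that
$|k^1(x)|^2\leq C|x|^{-2s-2}$. Both $s+3$ and $2s+2$ exceed $s+2$. Hence
$\Psi=|k^1-k|+|k^1|^2$ belongs to $L^p(\{|x|\geq2\})$ for $p=d/(s+2)\geq1$. It is
also integrable on $\{|x|<2\}$. By \eqref{norm},
\[
\|\Psi(\cdot/\eps)\|_*\leq\eps^d\|\Psi\|_{L^1(\{|x|<2\})}
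+\eps^{s+2}\|\Psi\|_{L^p(\{|x|\geq2\})}\leq C\eps^{s+2}=C\theta\eps .
\]
By \eqref{scaling}, $|k^\eps-k|+\theta|k^\eps|^2=\theta^{-1}\Psi(\cdot/\eps)$, and
the last bound of the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{BK} D.~Ba\~nos and P.~Kr\"uhner.
Optimal bounds for the densities of solutions of SDEs with measurable and path
dependent drift coefficients. arXiv:1408.2386.

\bibitem{CGH} J.~A. Carrillo, S.~Guo and A.~Holzinger.
Propagation of chaos for multi-species moderately interacting particle systems up
to Newtonian singularity. arXiv:2501.03087.

\bibitem{CRT} N.~Cazacu, A.~Richard and M.~Toma\v{s}evi\'c.
Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with
rates. arXiv:2610.15852.

\bibitem{CHH} L.~Chen, A.~Holzinger and X.~Huo.
Quantitative convergence in relative entropy for a moderately interacting particle
system on $\R^d$. arXiv:2311.01980.

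\bibitem{CHJ} L.~Chen, A.~Holzinger and A.~J\"ungel.
Fluctuations around the mean-field limit for attractive Riesz potentials in the
moderate regime. arXiv:2405.15128.

\bibitem{FS} W.~H. Fleming and H.~M. Soner.
\emph{Controlled Markov Processes and Viscosity Solutions}.
Second edition, Springer, 2006.

\bibitem{HJMRZ} Z.~Hao, J.-F. Jabir, S.~Menozzi, M.~R\"ockner and X.~Zhang.
Propagation of chaos for moderately interacting particle systems related to
singular kinetic McKean--Vlasov SDEs. arXiv:2405.09195.

\bibitem{HLP} H.~Huang, J.-G. Liu and P.~Pickl.
On the mean-field limit for the Vlasov--Poisson--Fokker--Planck system.
\emph{J. Stat. Phys.} 181, 2020.

\bibitem{J19} J.-F. Jabir.
Rate of propagation of chaos for diffusive stochastic particle systems via
Girsanov transformation. arXiv:1907.09096.

\bibitem{JTT} J.-F. Jabir, D.~Talay and M.~Toma\v{s}evi\'c.
Mean-field limit of a particle approximation of the one-dimensional
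parabolic-parabolic Keller--Segel model without smoothing.
\emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{KS} I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{L18} D.~Lacker.
On a strong form of propagation of chaos for McKean--Vlasov equations.
\emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{NP} P.~Nikolaev and D.~J. Pr\"omel.
Quantitative relative entropy estimates on the whole space for convolution
interaction forces. arXiv:2401.08938.

\bibitem{O85} K.~Oelschl\"ager.
A law of large numbers for moderately interacting diffusion processes.
\emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.

\bibitem{ORT} C.~Olivera, A.~Richard and M.~Toma\v{s}evi\'c.
Quantitative particle approximation of nonlinear Fokker--Planck equations with
singular kernel. arXiv:2011.00537.

\bibitem{QZ} Z.~Qian and W.~Zheng.
Sharp bounds for transition probability densities of a class of diffusions.
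\emph{C. R. Acad. Sci. Paris, Ser. I} 335:953--957, 2002.

\end{thebibliography}
\end{document}
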